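# A short computation of the $C_2$-equivariant cohomology of symmetric complex quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costenoble and Hudson found generators and relations for the $C_2$-equivariant ordinary cohomology of smooth symmetric complex quadrics. We give a shorter proof, which needs no prior calculation of the additive structure. The relations are checked in nonequivariant cohomology, and a count of module generators shows that they are complete.

## 1. The theorem

Let $G=C_2=\{1,t\}$. For $m,n\ge1$, let $Q_{m,n}\subset\mathbb P(\mathbb C^m\oplus\mathbb C^{n\sigma})$ be the quadric of a nondegenerate invariant quadratic form. It lies in $B=BU(1)=\mathbb P(\mathbb C^\infty\oplus\mathbb C^{\infty\sigma})$.

We write $H_G^\diamond$ for Mackey functor valued ordinary cohomology with Burnside coefficients, graded on $RO(\Pi B)=\mathbb Z\{1,\sigma,\omega\}$. Here $\omega$ is the tautological bundle, and $\chi\omega=2+2\sigma-\omega$. We write $H^*$ for nonequivariant integral cohomology. Elements at levels $G/G$ and $G/e$ are called *upper* and *lower*. Restriction is $\rho$ and transfer is $\tau$.

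Put $\mathbb H=H_G^{RO(G)}(\mathrm{pt})$ and $\Lambda=H_G^\diamond(B)$. We use the notation of [CH], recalled in §2, but write $a=\widehat c_\omega$, $b=\widehat c_{\chi\omega}$ and $\psi=\varphi^\chi$.

A *$\zeta_i$-division* of $z$ is a sequence $z=z_0,z_1,\dots$ with $\zeta_i z_{k+1}=z_k$. Thus $z_k$ is the element denoted $\zeta_i^{-k}z$ in [CH].

**Theorem 1** (Costenoble–Hudson [CH, Theorem 1.3]). *Let $p,q\ge0$. The $\Lambda$-algebra $H_G^\diamond(Q_{2p+1,2q+1})$ has a presentation with the following generators:*

- *an upper element $x$ of degree $(p+1)\omega+(q+1)\chi\omega-2$;*
- *a lower element $y$ of degree $2(p+q)$;*
- *a $\zeta_0$-division $(\varphi_k)$ of $\varphi=a^p-e^{-2(q+1)}\kappa\,\zeta_1^qx$;*
- *a $\zeta_1$-division $(\psi_l)$ of $\psi=b^q-e^{-2(p+1)}\kappa\,\zeta_0^px$.*

*With $c=\zeta^{-1}\rho(a)$, the relations are*

$$c^{p+q+1}=2cy,\qquad y^2=\begin{cases}0&p+q+1\text{ even},\\ c^{p+q}y&p+q+1\text{ odd},\end{cases}\tag{R1}$$

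$$\rho(x)=\iota^{2(q+1)}\zeta^{p-q}cy,\tag{R2}$$

$$x^2=0,\tag{R3}$$

$$\varphi_k\psi_l=\tau\bigl(\iota^{2(q-k)}\zeta^{p-q+k-l}y\bigr)\qquad(k,l\ge0).\tag{R4}$$

*In each coset of $RO(G)$, the cohomology is free over $\mathbb H$ on $2(p+q)$ upper generators and one lower generator.*

Relation (R4) is the relation $\varphi\psi=\tau(\iota^{2q}\zeta^{p-q}y)$ of [CH], divided by $\zeta_0^k\zeta_1^l$. Section 6 shows that the divided forms are automatic if divisions are required to be unique, and that otherwise they must be included for the theorem to be true.

### Previous work and what is new

As far as I know, the only previous proof is that of [CH]. It starts from the cohomology of finite projective spaces [CHT1] and computes the cohomology of a singular "binate" Schubert variety. It then proves a divisibility theorem and an equivariant excess intersection formula, and uses them to split a cofibre sequence. The relations are determined from the resulting basis. The other types of symmetric quadric are treated in turn, with part of the last case left to the reader.

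The new contribution is a proof that avoids the calculations for finite projective spaces and the binate variety, the excess intersection formula, and the cofibre sequence. No result of [CH] is used. Two observations make this possible.

1. The relations lie in, or can be divided into, degrees where a class is determined by its underlying class and its fixed points. This can be seen without knowing the cohomology.
2. The presented algebra has so few module generators that they are forced to map to a basis.

The same proof handles the remaining types of symmetric quadric (Theorem 2).

Some of the ideas come from earlier work. Divisibility of classes that restrict to transfers is from [Co] and [CH, §3]. Testing a basis on underlying and fixed-point cohomology is from [CHT1], where it is credited to a referee. The induction in Lemma 4 is modelled on the recursive bases of [CHT1]. The versions needed here are proved in §3.

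## 2. Standard facts

Throughout, $X$ is a finite $G$-CW complex over $B$. Its fixed set is $X^0\sqcup X^1$, lying over $B^0=\mathbb P(\mathbb C^\infty)$ and $B^1=\mathbb P(\mathbb C^{\infty\sigma})$. Dimensions of spaces are real.

**Gradings.** A degree $\alpha=r+s\sigma+w\omega$ has *weight* $w$, rank $|\alpha|=r+s+2w$, and fixed ranks $\alpha_0=r+2w$ and $\alpha_1=r$. It is *even* if $r$ and $s$ are even, in which case it is a virtual complex bundle. Algebras are graded Green functors in which elements of even degree are central.

**Representability** [CW; CHT1, §2.2]. Let $H$ be the Eilenberg–Mac Lane ring spectrum of the Burnside functor. Then $H_G^\alpha(X)=\underline\pi_0E$, where $E=F(X^{-\alpha},H)$ and $X^{-\alpha}$ is the Thom spectrum.

Let $\Phi$ denote geometric fixed points [M]. The ring spectrum $K=\Phi H$ is connective, with $\pi_0K=A(G)/(g)=\mathbb Z$, where $g=\tau(1)$. Since $X$ is finite,

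$$\Phi E\simeq F(Y_0\vee Y_1,K),\tag{1}$$

where $Y_i$ is the Thom spectrum of an oriented virtual bundle of rank $-\alpha_i$ over $X^i$. The truncation $K\to H\mathbb Z$ gives the multiplicative fixed-point map

$$\operatorname{fix}=(\operatorname{fix}_0,\operatorname{fix}_1)\colon H_G^\alpha(X)(G/G)\to H^{\alpha_0}(X^0)\times H^{\alpha_1}(X^1).$$

It kills transfers and takes $\mathbb H$ to $\mathbb Z$.

An invariant complex submanifold $Z$ of a compact complex $G$-manifold has a class $[Z]$, whose degree is the equivariant rank of its normal bundle. The maps $\rho$ and $\operatorname{fix}$ take $[Z]$ to the ordinary classes of $Z$ (regraded) and $Z^G$.

**The point and $B$** [L; Co; summarized in CHT2, §1]. The ring $\mathbb H$ contains $\kappa=2-g$ and elements $e$, $\xi$, $e^{-j}\kappa$ of degrees $\sigma$, $2\sigma-2$, $-j\sigma$. We have

$$\Lambda=\mathbb H[\zeta_0,\zeta_1,a,b]\big/\bigl(\zeta_0\zeta_1=\xi,\ \ \zeta_1b=(1-\kappa)\zeta_0a+e^2\bigr).\tag{2}$$

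The lower level of $H_G^\diamond(X)$ is $H^*(X)[\iota^{\pm1},\zeta^{\pm1}]$, where $\iota$ and $\zeta$ have degrees $\sigma-1$ and $\omega-2$. The involution $t$ fixes $\iota^2$ and $\zeta$. With $c$ the hyperplane class, we have:

| | $\zeta_0$ | $\zeta_1$ | $a$ | $b$ | $e$ | $e^{-j}\kappa$ |
|---|---|---|---|---|---|---|
| degree | $\chi\omega-2$ | $\omega-2$ | $\omega$ | $\chi\omega$ | $\sigma$ | $-j\sigma$ |
| $\rho$ | $\iota^2\zeta^{-1}$ | $\zeta$ | $\zeta c$ | $\iota^2\zeta^{-1}c$ | $0$ | $0$ |
| $\operatorname{fix}$ | $(0,1)$ | $(1,0)$ | $(c,1)$ | $(1,c)$ | $(1,1)$ | $(2,2)$ |

The class $\zeta_0$ restricts to a unit on $B^1$, and $\zeta_1$ restricts to a unit on $B^0$.

Multiplying the second relation in (2) by the unit $\kappa-1$ gives $\zeta_0a=(1-\kappa)\zeta_1b+e^2$. So there is a symmetry exchanging $(a,\zeta_0,X^0)$ with $(b,\zeta_1,X^1)$ and negating weights.

**Nonequivariant quadrics** [EG]. Let $Q_d\subset\mathbb P(\mathbb C^d)$ be a smooth quadric, where $d=2s+\epsilon\ge1$ and $\epsilon\in\{0,1\}$. Let $\ell$ be the class of a maximal linear subspace. Then $H^*(Q_d)$ is free abelian of rank $2s$. It is generated by $c$ and $\ell$, with defining relations

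$$c^s=2c^{1-\epsilon}\ell,\qquad \ell^2=\begin{cases}c^{s-1}\ell&d\equiv2\pmod 4,\\0&\text{otherwise.}\end{cases}\tag{3}$$

This includes $Q_1=\emptyset$ and the two-point space $Q_2$.

For even $d$, the two families of maximal linear subspaces have classes $\ell$ and $c^{s-1}-\ell$. These form a basis of the middle cohomology. An isometry of determinant $-1$ exchanges them and acts trivially in the other degrees.

## 3. Four lemmas

**Lemma 1 (division).** *An upper class $z\in H_G^{p\omega}(X)$ with $\operatorname{fix}_0z=0$ has a $\zeta_0$-division. Symmetrically, an upper class $z\in H_G^{q\chi\omega}(X)$ with $\operatorname{fix}_1z=0$ has a $\zeta_1$-division.*

*Proof.* The class $\zeta_1^{-p}z|_{X^0}$ has integer degree, so it lies in

$$H^{2p}(X^0;A(G))=H^{2p}(X^0)\oplus gH^{2p}(X^0).$$

Its first component is $\operatorname{fix}_0z=0$. Hence $z|_{X^0}=\tau(v)$ for some $v$, and $s_k=\tau(\rho(\zeta_0)^{-k}v)$ is a $\zeta_0$-division of $z|_{X^0}$. We lift it to $X$.

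Every cell of $(X,X^0)$ is free or lies over $B^1$, and $\zeta_0$ is a unit on such cells. By the five lemma, $\zeta_0$ acts bijectively on $H_G^\diamond(X,X^0)$.

Suppose that $z_k$ restricts to $s_k$, starting with $z_0=z$. The coboundary of the pair satisfies $\zeta_0\,\partial s_{k+1}=\partial s_k=0$. So $\partial s_{k+1}=0$, and $s_{k+1}$ extends to a class $z'$ on $X$. The difference $z_k-\zeta_0z'$ comes from $H_G^\diamond(X,X^0)$, so it equals $\zeta_0z''$ for some $z''$ vanishing on $X^0$. Take $z_{k+1}=z'+z''$. ∎

**Lemma 2 (detection).** *Suppose that $H^j(X)$ is zero for odd $j$ and a permutation $G$-module for even $j$. Let $z$ be an upper class of even degree $\alpha$ with $\rho z=0$. Suppose that for each $i\in\{0,1\}$, either*

- *$\alpha_i\ge\dim X^i$ and $\operatorname{fix}_iz=0$, or*
- *$z|_{X^i}=0$.*

*Then $z=0$.*

*Proof.* For $E=F(X^{-\alpha},H)$, consider the isotropy separation exact sequence

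$$\pi_0E_{hG}\to\pi_0E^G\to\pi_0\Phi E=K^0(Y_0)\times K^0(Y_1).$$

If $\alpha_i\ge\dim X^i$, then $Y_i$ has no cells of positive dimension, so $K^0(Y_i)\to H^0(Y_i)$ is injective. Thus either hypothesis makes $z$ vanish in $K^0(Y_i)$. It follows that $z$ comes from $\pi_0E_{hG}$.

The homotopy orbit spectral sequence computes this group from the terms $H_j(G;H^{|\alpha|+j}(X))$. The action is untwisted because $\alpha$ is complex. The terms with $j$ odd vanish because their coefficients do. Those with $j>0$ even vanish because $H_j(G;\mathbb Z)=H_j(G;\mathbb Z[G])=0$.

Hence $z$ is the transfer of a coinvariant $v$. Then $(1+t)v=\rho z=0$. The norm $1+t$ is injective on the coinvariants of a permutation module, so $v=0$. ∎

**Lemma 3 (counting).** *Suppose that $H^*(X^G)$ and $H^*(X)$ are free abelian of ranks $N$ and $N+2r$. Let $M$ be a graded $\mathbb H$-module generated by $N$ upper and $r$ lower homogeneous elements, and let*

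$$f\colon M\to H_G^{w\omega+RO(G)}(X)$$

*be a module map. Suppose that $f$ is onto at the lower level and that $\operatorname{fix}\circ f$ is onto $H^*(X^G)$. Then $f$ is an isomorphism, and $M$ is free on the given generators.*

*Proof.* Let $z_i$ and $y_j$ be the images of the upper and lower generators. The $N+2r$ classes $\rho z_i,\ y_j,\ ty_j$ span a free $\mathbb Z[\iota^{\pm1}]$-module of rank $N+2r$, so they are a basis. Likewise, the $N$ classes $\operatorname{fix}z_i$ span $H^*(X^G)$, so they are a basis.

The $z_i$ and $y_j$ define a map of $H$-modules $h\colon W\to F(X^{-w\omega},H)$. Here $W$ is a wedge of $N$ shifts of $H$ and $r$ shifts of $G_+\wedge H$. The first basis shows that $h$ is an underlying equivalence. The second shows, by (1), that $H\mathbb Z\wedge_K\Phi h$ is an equivalence.

The cofibre of $\Phi h$ is bounded below. Since $K$ is connective with $\pi_0K=\mathbb Z$, a lowest nonzero homotopy group of this cofibre would survive $H\mathbb Z\wedge_K-$. So $\Phi h$ is an equivalence, and therefore $h$ is a $G$-equivalence.

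On homotopy, $h$ is the surjection from the free module onto $M$, followed by $f$. Both maps are therefore isomorphisms. ∎

Say that a graded $\Lambda$-module has *type $(p,q)$* if it is generated by a homogeneous upper element $z$, a $\zeta_0$-division $(u_k)$ of $a^pz$, and a $\zeta_1$-division $(v_k)$ of $b^qz$, such that

$$b^qu_k=a^pv_k=0\quad\text{for all }k.$$

This property passes to quotients and shifts.

**Lemma 4 (generators).** *In a module $M$ of type $(p,q)$, the part of any given weight is generated over $\mathbb H$ by $p+q$ upper elements.*

*Proof.* We induct on $p+q$. If $p=q=0$, then $M=0$. Otherwise, shift so that $z$ has degree $0$, and fix a weight $w$. By symmetry we may assume that $p>0$, and that $w\ge0$ or $q=0$.

The submodule $M'$ generated by $az$, the $u_k$ and the $av_k$ has type $(p-1,q)$. It suffices to show that the weight $w$ part of $M/M'$ has one generator.

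The element $a$ kills $M/M'$, so $\zeta_1b$ acts on it as $e^2$, by (2). It is spanned over $\mathbb H$ by the monomials $\zeta_0^ib^j\zeta_1^dz$ and $\zeta_0^ib^j\zeta_1^dv_k$.

If $w\ge0$, a weight $w$ monomial of the second kind has $d=w+i+j+q+k\ge k$, so it is also of the first kind. If $q=0$, write $v_k=\zeta_1^{-k}z$ and allow negative $d$ in the first kind. In either case the weight $w$ part is spanned by the elements

$$\zeta_0^ib^j\zeta_1^{w+i+j}z=(\zeta_0\zeta_1)^i(\zeta_1b)^j\,\zeta_1^wz=\xi^ie^{2j}\,\zeta_1^wz.$$

So it is generated by $\zeta_1^wz$. ∎

## 4. Proof of Theorem 1

Let $Q=Q_{2p+1,2q+1}$, so that $Q^0=Q_{2p+1}$ and $Q^1=Q_{2q+1}$. Let $A$ be the algebra presented in the theorem.

**Step 1: the generators exist.** Choose maximal isotropic subspaces $U_0\subset\mathbb C^{2p+1}$ and $U_1\subset\mathbb C^{(2q+1)\sigma}$, and put $x=[\mathbb P(U_0\oplus U_1)]$. The normal bundle is $(p+1)\omega^\vee+(q+1)\chi\omega^\vee-O(2)$, so $x$ has the stated degree. Also $\operatorname{fix}x=(\ell_0,\ell_1)$, where $\ell_i=[\mathbb P(U_i)]$.

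Let $y$ be the nonequivariant class of a maximal linear subspace containing $\mathbb P(U_0\oplus U_1)$ as a hyperplane. Then (R2) holds, and (R1) is (3). Since $t$ has determinant $-1$, we have $y+ty=c^{p+q}$, and $Q$ satisfies the hypothesis of Lemma 2.

By the table and (3), $\operatorname{fix}_0\varphi=c^p-2\ell_0=0$. Also $\operatorname{fix}_1\varphi=1$; for $q=0$ this holds because $Q^1$ is empty. With the symmetric computation, this gives

$$\operatorname{fix}\varphi=(0,1),\qquad\operatorname{fix}\psi=(1,0).\tag{4}$$

Lemma 1 now supplies the divisions $(\varphi_k)$ and $(\psi_l)$.

**Step 2: the remaining relations hold.** The degree of $x^2$ has rank $4(p+q+1)$ and fixed ranks $4p$ and $4q$. These exceed the dimensions of $Q$, $Q^0$ and $Q^1$ respectively. So $x^2=0$ by Lemma 2.

Let $d_{k,l}$ be the difference of the two sides of (R4). Its restriction is a unit times $c^{p+q}-y-ty=0$. Its degree has fixed ranks $2(p+k)$ and $2(q+l)$. For large $k$ and $l$ these exceed $\dim Q^0$ and $\dim Q^1$, so $d_{k,l}=0$ by Lemma 2. Since

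$$d_{k,l}=\zeta_0d_{k+1,l}=\zeta_1d_{k,l+1},\tag{5}$$

all the $d_{k,l}$ vanish. We obtain an algebra map $f\colon A\to H_G^\diamond(Q)$.

**Step 3: the lower level and the fixed points.** In $A$, applying $\rho$ to (R4) gives $ty=c^{p+q}-y$. The restrictions of $x$, $\varphi_k$ and $\psi_l$ lie in the subring generated by $\iota^{\pm1},\zeta^{\pm1},c,y$. So these elements generate the lower level of $A$. They satisfy (R1), which presents $H^*(Q)$. Hence $f$ is an isomorphism at the lower level.

By (4) and $\psi_l=\zeta_1\psi_{l+1}$, we have $\operatorname{fix}\psi_l=(1,0)$ for all $l$. For a monomial $h$ in $a$ and $x$, it follows that

$$\operatorname{fix}(h\,\zeta_1^j\psi_l)=(\operatorname{fix}_0h,\,0).$$

We can choose $j$ and $l$ to give $h\zeta_1^j\psi_l$ any prescribed weight. The classes $\operatorname{fix}_0h$ are the monomials in $c$ and $\ell_0$, which span $H^*(Q^0)$. The same argument applies to $Q^1$. So $\operatorname{fix}\circ f$ maps each weight part of $A$ onto $H^*(Q^G)$.

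**Step 4: the count.** Filter $A$ by the ideals $(x)\subset(x,y)\subset A$.

*The quotient $A/(x,y)$ has type $(p,q)$.* It is generated as an algebra by the $\varphi_k$ and $\psi_l$, with $\varphi_0=a^p$, $\psi_0=b^q$ and $\varphi_k\psi_l=0$. Moreover,

$$\varphi_k\varphi_l=\varphi_k\zeta_0^k\varphi_{k+l}=a^p\varphi_{k+l},$$

and similarly for $\psi$. So $1$, the $\varphi_k$ and the $\psi_l$ generate it as a $\Lambda$-module, and they satisfy the required relations.

*The ideal $(x)$ has type $(p,q)$.* We have $x^2=0$. We also have $y\rho(x)=0$ by Step 3, because $cy^2$ lies above the top degree of $H^*(Q)$. So $(x)$ is a shifted quotient of $A/(x,y)$.

*The weight $w$ part of $(x,y)/(x)$ is generated by $\zeta^wy$.* The ring $H^*(Q)/(cy)$ vanishes above the middle degree, and its middle degree is spanned by $y$ and $ty$. So the lower level of $(x,y)/(x)$ is spanned by $y$ and $ty$ over $\mathbb Z[\iota^{\pm1},\zeta^{\pm1}]$. Its upper level consists of the transfers of these elements, by the Frobenius relation.

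By Lemma 4, each weight part of $A$ is therefore generated by $2(p+q)$ upper elements and one lower element. The ranks of $H^*(Q^G)$ and $H^*(Q)$ are $2(p+q)$ and $2(p+q)+2$. By Step 3 and Lemma 3, $f$ is an isomorphism and these generators are a basis. ∎

## 5. The other symmetric quadrics

Up to symmetry, the remaining quadrics are $Q_{2p,n}$ with $p\ge1$ and $n=2q+\delta\ge1$, where $\delta\in\{0,1\}$. Put $q'=q+\delta$, and define $\theta\in\Lambda$ by this table:

| | $n$ odd | $n=2q$, $q$ even | $n=2q$, $q$ odd |
|---|---|---|---|
| $p$ even | $0$ | $0$ | $\zeta_0a$ |
| $p$ odd | $e^2$ | $\zeta_1b$ | $e^2$ |

**Theorem 2** (Costenoble–Hudson [CH, §§6–7]). *The $\Lambda$-algebra $H_G^\diamond(Q_{2p,n})$ is generated by an upper element $x$ of degree $p\omega+q'\chi\omega-2$, a $\zeta_0$-division of $\varphi$, and a $\zeta_1$-division of $\psi$, where*

$$\varphi=\begin{cases}a&p=1,\\a^p-e^{-2q'}\kappa\,\zeta_1^{q'-1}ax&p>1,\end{cases}\qquad
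\psi=\begin{cases}b&n=2,\\b^q-e^{-2p}\kappa\,\zeta_0^{p-1}b^{1-\delta}x&n\ne2.\end{cases}$$

*The defining relations are*

$$x^2=\theta a^{p-1}b^{q'-1}x\tag{R3$'$}$$

*and (R4), in which $y$ now abbreviates $c^{1-\delta}\ell$, with $\ell=\iota^{-2q'}\zeta^{q'-p}\rho(x)$. Each weight part is free over $\mathbb H$ on $2(p+q)$ upper generators.*

For $k=l=0$, the right side of (R4) is $\tau(\iota^{-2})\zeta_1x$ if $n$ is odd and $\tau(\iota^{-2})\zeta_0ax$ if $n$ is even, as in [CH].

*Proof.* We follow the same four steps, with $A$ the presented algebra.

**Step 1.** Define $x$ as before. Now $U_0\oplus U_1$ is maximal isotropic. So $\ell$ is the generator in (3), $t$ acts trivially on $H^*(Q)$, and $y+ty=2y=c^{p+q}$.

By (3), $\operatorname{fix}_0\varphi=0$ and $\operatorname{fix}_1\psi=0$, so Lemma 1 applies. Each of $\operatorname{fix}_1\varphi$ and $\operatorname{fix}_0\psi$ is either $1$, or $1-2\ell_i$ with $Q^i$ a two-point space. In particular, both are units.

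**Step 2.** The proof of (R4) is unchanged. The degree of (R3′) has fixed ranks $4(p-1)=\dim Q^0$ and $4(q'-1)\ge\dim Q^1$. By Lemma 2, it suffices to check (R3′) under $\operatorname{fix}_0$, $\operatorname{fix}_1$ and $\rho$.

Write $\bar j\in\{0,1\}$ for $j$ mod $2$. If $n$ is even, then $\operatorname{fix}\theta=(\bar p,\bar q)$ and $\rho\theta=\overline{p+q}\,\iota^2c$. The three checks are then the formulas (3) for $\ell^2$ in $Q^0$, $Q^1$ and $Q$. If $n$ is odd, we still have $\operatorname{fix}_0\theta=\bar p$, which gives the first check. The other two take place in groups that vanish for dimension reasons.

**Step 3.** The lower level of $A$ is generated by $\iota^{\pm1},\zeta^{\pm1},c,\ell$. The restrictions of (R4) and (R3′) give (3). So $f$ is an isomorphism at the lower level, and $y\rho(x)=0$ in $A$ for dimension reasons. The argument for $\operatorname{fix}\circ f$ is unchanged, apart from the unit factors from Step 1.

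**Step 4.** For $\vartheta\in\{0,\theta\}$, put

$$A_\vartheta=A/(y,\ x-\vartheta a^{p-1}b^{q'-1}).$$

Then $A/(x)=A_0$, and $(x)$ is a shifted quotient of $A_\theta$. In $A_\vartheta$ we have $\varphi=(1-\mu)a^p$ and $\psi=(1-\mu')b^q$, where

$$\mu\in\{0,\ e^{-2q'}\kappa\,(\zeta_1b)^{q'-1}\vartheta\},\qquad\mu'\in\{0,\ e^{-2p}\kappa\,(\zeta_0a)^{p-1}\vartheta\}.$$

We claim that $1-\mu$ and $1-\mu'$ are units. Write $\kappa_j=e^{-j}\kappa$. In $\mathbb H$ we have $\kappa_i\kappa_j=2\kappa_{i+j}$, $e\kappa_{j+1}=\kappa_j$ and $\xi\kappa_j=0$. So (2) gives $\kappa_j(\zeta_0a+\zeta_1b)=\kappa_je^2$, and hence

$$\kappa_js^2=\kappa_je^2s\qquad\text{for }s\in\{\zeta_0a,\ \zeta_1b,\ e^2\}.$$

A nonzero $\mu$ has the form $\kappa_{2j}s_1\cdots s_j$ with each $s_i$ in this set. Thus $\mu^2=2\kappa_{4j}e^{2j}s_1\cdots s_j=2\mu$, so $(1-\mu)^2=1$. The same holds for $\mu'$.

After rescaling the divisions by these units, the argument of §4 shows that $A_\vartheta$ has type $(p,q)$. So each weight part of $A$ is generated by $2(p+q)$ upper elements. Both $H^*(Q)$ and $H^*(Q^G)$ have rank $2(p+q)$, and Lemma 3 finishes the proof. ∎

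## 6. The meaning of "infinitely divisible"

This section is not used in the proofs. It compares (R4) with its case $k=l=0$, which is the form printed in [CH].

**If divisions are unique, the printed relation suffices.** For projective spaces, uniqueness of the quotients is part of the meaning of "infinitely divisible" [CHT2, §1]. Say that an algebra has *unique divisions* if, in even degrees, the only $\zeta_i$-division of $0$ is the zero sequence. In such an algebra, (5) shows that $d_{0,0}=0$ implies $d_{k,0}=0$ for all $k$, and then $d_{k,l}=0$ for all $k,l$.

The algebra $H_G^\diamond(Q)$ has unique divisions. Indeed, let $(z_k)$ be a $\zeta_0$-division of $0$ in even degree. Then $\rho z_k=0$ and $z_k|_{Q^1}=0$, because $\zeta_0$ becomes a unit in both places. For large $k$, the fixed rank of $\deg z_k$ on $Q^0$ exceeds $\dim Q^0$. Lemma 2 gives $z_k=0$ for large $k$, hence for all $k$. The case of $\zeta_1$ is symmetric.

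So, among algebras with unique divisions, $H_G^\diamond(Q)$ is presented by exactly the generators and relations printed in [CH].

**Otherwise the divided relations are necessary.** Let $A'$ be the ordinary algebra presented as in Theorem 1, but with (R4) imposed only for $k=l=0$. This is what the construction in [CH, §5] gives if read literally. We show that $A'\to H_G^\diamond(Q)$ is not injective when $p+q>0$.

By symmetry, assume $p>0$. Let $r\colon H_G^\diamond(Q)\to R=\mathbb H[\zeta_1^{\pm1}]$ be restriction to a point of $Q^0\setminus\mathbb P(U_0)$. Then $r(x)=r(a)=0$, so $r(\psi)=\zeta_1^{-q}e^{2q}$.

Let $C$ be the cokernel of $R\to R[\xi^{-1}]$, shifted by $p\omega$. Map $A'$ to the square-zero extension $R\oplus C$ by using $r$ on all generators, except that

$$\varphi_k\mapsto r(\varphi_k)+[\zeta_0^{-k}].$$

All the relations of $A'$ are respected, since $[1]=0$ in $C$. The element $d_{1,0}$ maps to $\zeta_1^{1-q}[\xi^{-1}e^{2q}]$.

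This class is nonzero, by the known structure of $\mathbb H$ [L]. For $q>0$, we have $\mathbb H^{2+(2q-2)\sigma}=0$, while $\xi^je^{2q}\neq0$ for all $j$. For $q=0$, the upper level of $\mathbb H^{2-2\sigma}$ is generated by $\tau(\iota^{-2})$, which maps to $2\xi^{-1}$. So $d_{1,0}\ne0$ in $A'$, although it vanishes in cohomology.
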